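\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rev}{\textnormal{\textsc{Rev}}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\score}{\textnormal{\textsc{Score}}}
\newcommand{\buymany}{\textnormal{\textsc{BuyMany}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Pricing Ordered Items, One Threshold at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chawla, Rezvan, Teng and Tzamos gave a polynomial-time approximation scheme for revenue-optimal item pricing when the items are partially ordered with constant width $k$. We give a short, self-contained proof of their theorem. We write revenue as a sum, over thresholds $x$, of the probability that the buyer pays at least $x$, and we count this event only when the prices close to $x$ already force it. The resulting objective never exceeds the true revenue, is nearly tight for a discounted optimal pricing, and is maximized by a longest-path computation. The proof needs no auxiliary mechanisms or valuations, and it lowers the exponent in the running time to $O(k\eps^{-2}\log(k/\eps))$.
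\end{abstract}

\section{Introduction}

Posting a price for each item is the most familiar way to sell, but good prices are hard to compute. With $n$ items and a single unit-demand buyer, the Exponential Time Hypothesis rules out an efficient $n^{1/2-\eta}$-approximation for every $\eta>0$ \cite{CLN}. Positive results therefore need some structure on the buyer's values.

\paragraph{Ordered items and the approximation scheme.}
Chawla, Rezvan, Teng and Tzamos \cite{CRTT} identified one such structure. The items fall into $k$ categories, each ranked by quality, and the buyer's value is an arbitrary monotone function of the best item she receives in each category. More generally, the items may carry any partial order of width $k$. The subject of this paper is their main computational theorem, Theorem~1.1 of \cite{CRTT}, which we prove in its general width-$k$ form.

\begin{theorem}[\cite{CRTT}]\label{thm:intro}
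Suppose that $n$ items are partially ordered with width $k$, and that the buyer has $m$ possible types, whose nonzero values lie in $[1,2^b]$. For every $\eps>0$, an item pricing whose revenue is within a factor $1+\eps$ of the best item pricing can be computed in time $\poly(m,n^{\poly(k,1/\eps)},b)$.
\end{theorem}

The proof in \cite{CRTT}, the only earlier one we know of, has six steps. It rounds the prices, removes very small prices, and empties a periodic family of price ranges so that the items split into well-separated intervals. It then replaces item pricings by \emph{interval prefix pricings}, replaces the buyer by one who is \emph{additive over intervals}, and solves the resulting problem by dynamic programming. Both replacements must be undone at the end. Along the way, the prices are discounted six times to control the buyer's incentives.

Our proof changes neither the kind of mechanism nor the buyer, needs no gaps between prices, and discounts once. It also gives a faster algorithm: the exponent of $n$ is $O(k\eps^{-2}\log(k/\eps))$, whereas the dynamic program of \cite{CRTT} enumerates $n^{O(k^2\eps^{-3}\log(k/\eps))}$ pricings per interval.

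\paragraph{Implications for buy-many mechanisms.}
The same paper shows that item pricing is within a factor $O(\log k)$ of every buy-many mechanism, so Theorem~\ref{thm:intro} also approximates that benchmark. This bound already has a short proof. We include a condensed version of it in Appendix~\ref{sec:buymany} for completeness and claim no novelty there. The proof of Theorem~\ref{thm:intro} does not use it.

\paragraph{Our techniques.}
Where \cite{CRTT} splits the items into groups, we split the payment:
\[
\text{revenue}=\int_0^\infty \Pr[\text{the buyer pays at least }x]\,dx .
\]
At a threshold $x$ we look only at prices in a \emph{window} $[\eps^2x/k,\;kx/\eps^2]$, and read them to within a factor $1+\eps^2$. About any other item we record only whether its price is below or above the window. We count a buyer at $x$ if this information proves that she pays at least $x$. Such a count cannot overestimate the revenue.

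It also misses little. A buyer who pays $r$ contributes almost all of her payment through thresholds between $\eps r$ and $(1-O(\eps))r$. At these thresholds, the window determines the prices of her purchase and of all cheaper bundles to within $O(\eps^2r)$. This suffices if she prefers her purchase to the bundles below the threshold by a margin of that order, and a discount of $\eps$ on all prices creates the margin. Finally, the order on the items leaves only polynomially many possibilities for each window, so we can optimize the count by sliding the window upward.

\subsection{Other related work}

Several ingredients come from earlier work. From \cite{CRTT} we take the reduction to monotone prices and the description of such prices by nested prefixes of the order. Geometric price grids are standard; see Hartline and Koltun \cite{HK}. The use of a uniform discount to protect revenue from small errors is attributed to Nisan. It appears in \cite{BBHM,CHK} and throughout \cite{CRTT}, and Hart and Nisan \cite{HN} give a recent general treatment.

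Dynamic programming over a few consecutive price levels goes back to Aggarwal, Feder, Motwani and Zhu \cite{AFMZ}; see also Fernandes and Schouery \cite{FS}. In their model the order of the prices is prescribed (a \emph{price ladder}) and a consumer buys the most expensive item she can afford. Their relaxations let one consumer buy at several price levels. What we add is the locally certified objective, which makes this kind of dynamic program work for a utility-maximizing buyer with combinatorial values.

\subsection{Organization}

Section~\ref{sec:defs} sets up the model and proves two elementary facts. Section~\ref{sec:main} proves Theorem~\ref{thm:intro} for all $k$ at once, using no outside results.

\section{Definitions}\label{sec:defs}

We use the model of \cite{CRTT}. A seller offers $n\ge2$ items to one buyer. Her type is a monotone function $v:2^{[n]}\to\R_{\ge0}$ with $v(\emptyset)=0$, drawn from a known distribution $\dist$.

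\paragraph{Partially-ordered Items.}
The items carry a partial order $\preceq$, and every type satisfies $v(S\cup\{i,j\})=v(S\cup\{j\})$ whenever $i\preceq j$. A set therefore has the same value as its maximal elements. The \emph{width} $k$ is the largest size of an antichain; $k$ categories form an order of width $k$. We call an antichain, possibly empty, a \emph{bundle}, and a downward-closed set a \emph{prefix}. There are at most $(n+1)^k$ bundles. The same bound holds for prefixes, since a prefix is determined by its maximal elements.

\paragraph{Item Pricings.}
Under a pricing $p\in[0,\infty]^n$, a set $S$ costs $p(S)=\sum_{i\in S}p_i$. The buyer chooses a set maximizing $v(S)-p(S)$, with ties going to the more expensive set. The maximal elements of an optimal set are again optimal and have the same price, so we may assume that she buys a bundle. We write $\rev_p(v)$ for her payment, $\rev_p$ for its expectation, and $\opt=\sup_p\rev_p$.

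\paragraph{Input Model.}
The input lists $m$ types, each with its probability and its values on sets of at most $k$ items. Types that are identically zero can be discarded, so we assume $1\le v([n])\le2^b$, where $b\ge1$. If every item is priced at $1/k$, the maximal elements of $[n]$ cost at most $1$, so every type buys something. Hence
\begin{equation}\label{eq:opt}
\opt\ge 1/k .
\end{equation}

\paragraph{Monotone Pricings.}
A pricing is \emph{monotone} if $p_i\le p_j$ whenever $i\preceq j$. The supremum defining $\opt$ may be taken over monotone pricings. To see this, given $p$, let $p'_i=\min_{j\succeq i}p_j$. Then $p'$ is monotone and $p'\le p$. The buyer's optimal utility is no higher under $p'$ than under $p$, because under $p$ she could already replace each item $i$ by the cheapest $j\succeq i$. Her purchase under $p$ is therefore still optimal under $p'$ and has the same price, which gives $\rev_{p'}\ge\rev_p$.

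\section{Item Pricing in the Partially-Ordered Setting}\label{sec:main}

\subsection{A longest path gives a near-optimal item pricing}

Theorem~\ref{thm:intro} follows from the next statement after $\eps$ is reduced by a constant factor.

\begin{theorem}\label{thm:main}
Let $1/\eps\ge10$ be an integer. An item pricing with revenue at least $(1-9\eps)\opt$ can be computed using $mb\cdot n^{O(k\eps^{-2}\log(k/\eps))}$ arithmetic operations on numbers of polynomial bit length.
\end{theorem}

\begin{proof}
Define the thresholds
\[
x_t=\frac{\eps}{k}(1+\eps^2)^t\qquad(t\in\Z).
\]
Let $L$ and $N$ be the least integers with $(1+\eps^2)^L\ge k/\eps^2$ and $x_N\ge2^b$. Then $L=O(\eps^{-2}\log(k/\eps))$ and $N=O(bL)$.

A \emph{profile} $P$ is a nested sequence of prefixes $P_{1-L}\subseteq\dots\subseteq P_{N+L}$. A pricing $q$ \emph{has profile} $P$ if $P_s=\{i:q_i\le x_s\}$ for each index $s$. Every monotone pricing has a profile. Conversely, every profile belongs to some pricing: charge $x_s$ for an item that first appears in $P_s$, and $x_{N+L+1}$ for an item that never appears.

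For $t\in[N]$, the $t$th \emph{window} of $P$ is $W_t=(P_{t-L},\dots,P_{t+L})$. It gives bounds $\ell_i\le q_i\le h_i$ on every pricing $q$ with profile $P$, where
\[
(\ell_i,h_i)=
\begin{cases}
(0,\;x_{t-L}) & \text{if } i\in P_{t-L},\\
(x_{s-1},\;x_s) & \text{if } i\in P_s\setminus P_{s-1}\text{ and } t-L<s\le t+L,\\
(x_{t+L},\;\infty) & \text{if } i\notin P_{t+L}.
\end{cases}
\]
We say that $W_t$ \emph{certifies} a type $v$ if there is a bundle $S$ such that
\begin{equation}\label{eq:cert}
v(S)-h(S)>v(T)-\ell(T)\qquad\text{for every bundle $T$ with }\ell(T)<x_t .
\end{equation}
In words, $S$ at its highest possible price beats every bundle that might cost less than $x_t$, even at that bundle's lowest possible price. Let
\[
\score(P)=\sum_{t=1}^N (x_t-x_{t-1})\Pr_{v\sim\dist}[W_t\text{ certifies }v].
\]
The algorithm finds a profile of maximum score and returns a pricing with that profile. Two lemmas compare score with revenue.

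\begin{lemma}\label{lem:sound}
If $q$ has profile $P$, then $\rev_q\ge\score(P)$.
\end{lemma}

\begin{proof}
Suppose that $W_t$ certifies $v$ through $S$. A bundle $T$ with $q(T)<x_t$ has $\ell(T)<x_t$, so
\[
v(S)-q(S)\ge v(S)-h(S)>v(T)-\ell(T)\ge v(T)-q(T).
\]
The buyer therefore pays at least $x_t$. Thus the disjoint intervals $(x_{t-1},x_t]$ for which $W_t$ certifies $v$ all lie in $[0,\rev_q(v)]$. Add their lengths and take the expectation over $v$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $p$ be a monotone pricing and let $P$ be the profile of $q=p/(1+\eps)$. Then $\score(P)\ge(1-8\eps)\rev_p-\eps/k$.
\end{lemma}

\begin{proof}
Fix a type $v$, let $S$ be the bundle she buys under $p$, and put $r=q(S)=\rev_p(v)/(1+\eps)\le2^b$. We claim that $W_t$ certifies $v$ through $S$ for every $t\in[N]$ with
\begin{equation}\label{eq:range}
\eps r\le x_t\le(1-5\eps)r .
\end{equation}

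Fix such a $t$, and consider any bundle $B$ with $\ell(B)\le r$. Since $x_{t+L}>x_t/\eps\ge r$, we have $B\subseteq P_{t+L}$. Each of the at most $k$ items of $B$ thus satisfies $h_i-\ell_i\le\eps^2\ell_i+x_{t-L}$. As $kx_{t-L}\le\eps^2x_t\le\eps^2r$, it follows that
\begin{equation}\label{eq:error}
\ell(B)\le q(B)\le h(B)\le\ell(B)+2\eps^2r .
\end{equation}

Now let $T$ be a bundle with $\ell(T)<x_t$. Then \eqref{eq:error} applies to both $S$ and $T$. In particular, $q(T)<x_t+2\eps^2r\le(1-4\eps)r$. The buyer weakly prefers $S$ to $T$ under $p=q+\eps q$, so
\[
\big(v(S)-q(S)\big)-\big(v(T)-q(T)\big)\;\ge\;\eps\big(r-q(T)\big)\;>\;4\eps^2r .
\]
By \eqref{eq:error}, replacing $q(S)$ with $h(S)$ and $q(T)$ with $\ell(T)$ lowers the left side by at most $4\eps^2r$. This gives \eqref{eq:cert} and proves the claim.

Every $y$ with $x_0+\eps r<y\le(1-6\eps)r$ lies in $(x_{t-1},x_t]$ for some $t\in[N]$. This $t$ satisfies \eqref{eq:range}, because $y\le x_t<(1+\eps^2)y$. Hence the intervals for which $W_t$ certifies $v$ have total length at least
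\[
(1-7\eps)r-x_0\;\ge\;(1-8\eps)\rev_p(v)-\eps/k .
\]
Taking the expectation over $v$ proves the lemma.
\end{proof}

We return to the theorem. Take the supremum over monotone $p$ in Lemma~\ref{lem:complete}. Together with Lemma~\ref{lem:sound} and \eqref{eq:opt}, this shows that the returned pricing earns at least
\[
\max_P\score(P)\ge(1-8\eps)\opt-\eps/k\ge(1-9\eps)\opt .
\]

It remains to maximize the score. Form a directed graph with layers $1,\dots,N$. The vertices of layer $t$ are all nested tuples of prefixes $W_t=(P_{t-L},\dots,P_{t+L})$, and $W_t$ has weight $(x_t-x_{t-1})\Pr[W_t\text{ certifies }v]$. Draw an arc from $W_t$ to $W_{t+1}$ when they agree on their $2L$ common indices. Paths from the first layer to the last are exactly the profiles, and the weight of a path is its score. The graph is acyclic, so a heaviest path can be found in time linear in its size.

Each layer has at most $(n+1)^{k(2L+1)}$ vertices. A weight is computed by testing \eqref{eq:cert} for each of the $m$ types over at most $(n+1)^{2k}$ pairs of bundles. The total is $mb\cdot n^{O(kL)}$ operations. The thresholds are rationals with $O((N+L)\log(k/\eps))$ bits, so all numbers have polynomial length.
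\end{proof}

\subsection{Discussion on ties and price ladders}

Since \eqref{eq:cert} is strict, the returned prices keep their guarantee even if the buyer breaks ties against the seller.

The two lemmas use no property of the valuations except that the buyer needs at most $k$ items. Suppose, then, that the items are unordered, that the value of a set is the largest value of a subset of at most $k$ items, and that the seller must respect a price ladder $p_1\le\dots\le p_n$. Read ``bundle'' as any set of at most $k$ items, ``prefix'' as an initial segment of $[n]$, and ``monotone'' as respecting the ladder. The same proof gives an approximation scheme for the best pricing that respects the ladder.

\appendix

\section{The Buy-Many Revenue Guarantee}\label{sec:buymany}

The argument in this appendix is that of \cite{CRTT}, with the scaling lemma of Chawla, Teng and Tzamos \cite{CTT} written as a telescoping sum.

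A menu $p$ assigns prices to lotteries over sets of items, and the empty lottery is free. It is \emph{buy-many} if every adaptive strategy for buying several lotteries is dominated by a single lottery costing no more than the strategy's expected price. No strategy then gives the buyer more utility than her best single lottery, which we assume exists, as in \cite{CRTT}. Halving all prices preserves the buy-many property. Let $\buymany$ be the supremum of $\rev_p$ over buy-many menus.

\begin{theorem}[\cite{CRTT}]
For any distribution of valuations over items of width $k$, we have $\buymany\le4J\cdot\opt$, where $J=\lceil\log_2(8k^2)\rceil$.
\end{theorem}

\begin{proof}
We may assume that values are bounded, so that $\buymany$ is finite; otherwise replace the types with $v([n])>M$ by zero and let $M\to\infty$. Fix a type $v$, and write $u_g$ for her optimal utility under a menu or item pricing $g$. Evaluating her choice under each of $g$ and $g/2$ at the other's prices gives
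\begin{equation}\label{eq:half}
\tfrac12\rev_g(v)\le u_{g/2}-u_g\le\rev_{g/2}(v).
\end{equation}

Let $p$ be a buy-many menu. Say that a set \emph{covers} $i$ if it contains some $j\succeq i$. Let $q_i$ be the infimum of $p(\lambda)/\Pr[\lambda\text{ covers }i]$ over lotteries for which this probability is positive, and $\infty$ if there are none. By repeating lotteries until they succeed, the buyer can cover all items of a set $S$ at an expected price arbitrarily close to $q(S)$. Hence $u_q\le u_p$.

Let $\lambda$ be her choice under $p/2$, and put $y=p(\lambda)=2\rev_{p/2}(v)$. Every outcome $T$ of $\lambda$ has $v(T)\ge u_{p/2}$, since otherwise she would gain by buying $\lambda$ again after seeing $T$. The set $\{i:q_i>ky\}$ has at most $k$ minimal elements, and $\lambda$ covers each of them with probability less than $1/k$. Some outcome $T$ therefore avoids this set, and the maximal elements of $T$ cost at most $k^2y$ under $q$. Thus $u_{2^{-J}q}\ge u_{p/2}-y/8$. By \eqref{eq:half},
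\[
\sum_{j=1}^J\rev_{2^{-j}q}(v)\;\ge\;u_{2^{-J}q}-u_q\;\ge\;u_{p/2}-u_p-\frac y8\;\ge\;\frac12\rev_p(v)-\frac14\rev_{p/2}(v).
\]
Taking expectations gives $J\cdot\opt\ge\frac12\rev_p-\frac14\buymany$. The supremum over $p$ proves the theorem.
\end{proof}

\end{document}
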